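\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Weighted volume and harmonic maps]{Weighted volume and harmonic maps on K\"{a}hler manifolds with real holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function with real holomorphic gradient on a complete K\"{a}hler manifold $M$. We prove that if $f$ has an isolated local minimum, then $M$ is simply connected and its weighted volume satisfies a sharp upper bound. Neither curvature nor properness is assumed. It follows that an $f$-harmonic map into any complete Riemannian manifold of nonpositive sectional curvature is constant, under an optimal growth condition on its energy. Munteanu and Wang had proved such a Liouville theorem for strongly seminegative K\"{a}hler targets. For maps of finite energy we also determine exactly which Hessians at a critical point force the Liouville property.
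\end{abstract}

\maketitle

Throughout, $(M,g)$ is a connected K\"{a}hler manifold of complex dimension $m$ with complex structure $J$, and $f$ is a nonconstant smooth real function on $M$. The field $\nabla f$ is called real holomorphic if its flow preserves $J$, or equivalently if $J\nabla f$ is Killing. Potentials of gradient K\"{a}hler-Ricci solitons and scalar curvatures of extremal metrics are standard examples. A smooth map $u:M\to N$ into a Riemannian manifold is $f$-harmonic if $\tr\nabla du=du(\nabla f)$. We write $B(R)$ for the geodesic ball of radius $R$ about a fixed point and set
\begin{equation*}
E(R):=\int_{B(R)}|du|^{2}e^{-f}.
\end{equation*}

Munteanu and Wang \cite[Theorem 0.3]{MW} proved the following Liouville theorem. If $M$ is complete, $\nabla f$ is real holomorphic and $f$ has an isolated minimum point, then an $f$-harmonic map of finite weighted energy into a K\"{a}hler manifold of strongly seminegative curvature is constant. They also noted that $E(R)=O(R^{2})$ suffices. Their hypothesis on the target comes from the Bochner formula of Siu \cite{S}. Our first result needs only a sign on the sectional curvature.

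\begin{theorem}
\label{main}Let $(M,g)$ be a complete K\"{a}hler manifold with $\nabla f$ real holomorphic, and suppose that $f$ has an isolated local minimum point. Let $N$ be a complete Riemannian manifold of nonpositive sectional curvature. Then every $f$-harmonic map $u:M\to N$ with
\begin{equation}
\int_{1}^{\infty}\frac{R\,dR}{1+E(R)}=\infty \label{growth}
\end{equation}
is constant.
\end{theorem}

Condition (\ref{growth}) allows, for instance, $E(R)=O(R^{2}\log R)$. It is optimal for every $m\geq 2$, even when $N=\mathbb{R}$: each growth rate for which the integral converges admits a counterexample (Proposition \ref{ex1}).

Liouville theorems for such targets are known under additional global assumptions. Extending work of Cheng, Tam and Wan \cite{CTW}, Hua, Liu and Xia \cite{HLX} showed that finite energy $f$-harmonic maps into a Cartan-Hadamard manifold are constant if all bounded $f$-harmonic functions are. See \cite{RV} for results under curvature assumptions on $M$, and \cite{MW2, Lu, Z} for functions on K\"{a}hler-Ricci solitons. The main new point here is that a single local minimum already controls both the fundamental group and the weighted volume of $M$.

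To state this, let $Z$ be a connected component of the critical set of $f$. It is a complex submanifold. Along $Z$ the Hessian of $f$, viewed as a complex linear endomorphism, has constant eigenvalues $a_{1},\dots ,a_{m}$.

\begin{theorem}
\label{structure}Let $(M,g)$ be a complete K\"{a}hler manifold with $\nabla f$ real holomorphic, and suppose that $f$ has a local minimum at $x_{0}\in Z$. Then $f\geq f(x_{0})$ on $M$, all local minimum points lie in $Z$, and $\pi _{1}(Z)\to \pi _{1}(M)$ is surjective. If $Z$ is compact, then $\int_{M}e^{-f}<\infty $. If $Z=\{x_{0}\}$, then $M$ is simply connected and
\begin{equation}
\int_{M}e^{-f}\leq \frac{(2\pi )^{m}}{a_{1}\cdots a_{m}}\,e^{-f(x_{0})}. \label{DH}
\end{equation}
\end{theorem}

Equality holds on $\mathbb{C}^{m}$ for $f=\frac12\sum a_{j}|z_{j}|^{2}$. When $M$ is compact or $f$ is proper, statements of this kind belong to the Morse theory of moment maps \cite{F, L} and to the Duistermaat-Heckman theory \cite{DH, PW}. For symplectic manifolds, the results on $\pi_1$ can fail without properness \cite{GS}. In Theorem \ref{structure} the sublevel sets of $f$ may be noncompact and $\nabla f$ may be incomplete.

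We next ask which critical points can replace the minimum. Call $Z$ \emph{nonresonant} if
\begin{equation}
\sum_{a_{j}\neq 0}n_{j}a_{j}\neq 0\quad \text{for all integers }n_{j}\geq 0\text{, not all zero.} \label{nonres}
\end{equation}
Local minima and local maxima are nonresonant, and so are saddles with rationally independent eigenvalues.

\begin{theorem}
\label{critical}Let $(M,g)$ be a complete K\"{a}hler manifold with $\nabla f$ real holomorphic, and let $Z$ be a nonresonant component of the critical set. Let $N$ have nonpositive sectional curvature, and let $u:M\to N$ be an $f$-harmonic map which satisfies (\ref{growth}) and is constant on $Z$. Then $u$ is constant in each of the following cases.

(a) $N$ is complete and $u$ has finite weighted energy.

(b) $N$ has nonpositive complex sectional curvature.

(c) $m\leq 2$ or, more generally, $a_{1},\dots ,a_{m}$ span a space of dimension at least $m-1$ over $\mathbb{Q}$.
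\end{theorem}

At an isolated critical point, the assumption on $u|_{Z}$ is void. Condition (\ref{nonres}) is also necessary: every list of eigenvalues violating it occurs in a finite energy counterexample with $N=\mathbb{C}$ (Proposition \ref{ex2}). The condition in (b) means that $\langle R^{N}(A,B)\bar{B},\bar{A}\rangle \leq 0$ for all complex vectors $A,B$. Strongly seminegative K\"{a}hler manifolds satisfy it, so (b) contains the theorem of \cite{MW}, including the case of incomplete targets. We do not know whether finite energy in (a) can always be relaxed to (\ref{growth}) when $m\geq 3$.

For a compact minimum set this relaxation is possible, and more can be said. The projection $Z\times \mathbb{C}\to Z$ was used in \cite{MW} to show that nonisolated minima allow nonconstant maps. For targets of nonpositive complex sectional curvature, all such maps come from $Z$.

\begin{theorem}
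\label{compact}Let $(M,g)$ be a complete K\"{a}hler manifold with $\nabla f$ real holomorphic, and suppose that $f$ has a local minimum along a compact component $Z$ of its critical set. Let $N$ be complete with nonpositive sectional curvature.

(a) An $f$-harmonic map $u:M\to N$ satisfying (\ref{growth}) is constant if and only if $u|_{Z}$ is null-homotopic.

(b) If $N$ has nonpositive complex sectional curvature, then $u\mapsto u|_{Z}$ is a bijection from the $f$-harmonic maps satisfying (\ref{growth}) onto the harmonic maps $Z\to N$. All these $f$-harmonic maps have finite weighted energy.
\end{theorem}

\section{The gradient flow and weighted volume}

This section contains the proof of Theorem \ref{structure}. From now on $M$ is complete and $X:=\nabla f$ is real holomorphic. Put $Y:=JX$, $\omega :=g(J\cdot ,\cdot )$ and $d^{c}v:=-dv\circ J$. The volume form is $\omega ^{m}/m!$, and $\Delta v=\sum_{\alpha =1}^{m}dd^{c}v(e_{\alpha },Je_{\alpha })$ in a unitary frame. If $Yv=0$, then
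\begin{equation}
i(X)\omega =d^{c}f,\qquad i(Y)\omega =-df,\qquad i(Y)dd^{c}v=-d(Xv). \label{contr}
\end{equation}
Let $\phi _{t}$ be the local flow of $-X$. By the Cauchy-Schwarz inequality,
\begin{equation}
d(x,\phi _{t}(x))^{2}\leq |t|\,|f(x)-f(\phi _{t}(x))|. \label{length}
\end{equation}
Hence a trajectory can be continued as long as $f$ stays bounded along it.

Let $Z$ be a component of the critical set. The Killing field $Y$ is complete, and its flow fixes $Z$ pointwise. The closure of this flow in the isometry group is therefore a compact torus $T$, which preserves $J$ and $f$ and fixes $Z$ pointwise. By Cartan's linearization theorem, each point of $Z$ is the center of holomorphic coordinates in which $T$ acts diagonally. In these coordinates,
\begin{equation}
\phi _{t}(z)=(e^{-a_{1}t}z_{1},\dots ,e^{-a_{m}t}z_{m}). \label{linear}
\end{equation}
So $Z$ is a complex submanifold along which the $a_{j}$ are constant. Moreover, $f$ has a local minimum at one point of $Z$, and then at all of them, exactly when all $a_{j}\geq 0$.

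In that case we call $Z$ a \emph{minimum component}. We let $W$ be the set of $x$ such that $\phi _{t}(x)$ exists for all $t\geq 0$ and converges to a point $\Pi (x)\in Z$. By (\ref{linear}), $W$ is an open neighborhood of $Z$, the map $\Pi :W\to Z$ is a holomorphic retraction, and $\phi _{t}\to \Pi $ smoothly on compact subsets of $W$. The set $W$ is $T$-invariant and is a union of trajectories.

The following lemma replaces $\phi _{t}$ by a globally defined map. It is a smooth form of Kiselman's minimum principle \cite{Ki}, and it does not require $f$ to have a critical point.

\begin{lemma}
\label{stop}For each $t>0$ there are smooth $Y$-invariant functions $\tau :M\to [0,t]$ and $\Psi :M\to (-\infty ,2]$ such that $F(x):=\phi _{\tau (x)}(x)$ is defined on all of $M$ and the following hold.

(i) If $\phi _{t}(x)$ exists and $f(\phi _{t}(x))\geq 0$, then $\tau (x)=t$ and $\Psi (x)=-\int_{0}^{t}f(\phi _{s}(x))\,ds$.

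(ii) $F^{\ast }\omega =\omega +dd^{c}\Psi >0$ and $f\circ F=f+X\Psi $.

(iii) $|\nabla (\zeta \circ F)|^{2}\leq (m+\Delta \Psi )\sup |\nabla \zeta |^{2}$ for every smooth $\zeta $ with $Y\zeta =0$.
\end{lemma}

\begin{proof}
Choose a smooth nondecreasing function $\sigma $ with $\sigma =0$ on $(-\infty ,-1/t]$ and $\sigma =t$ on $[0,\infty )$. For fixed $x$, the function $s-\sigma (f(\phi _{s}(x)))$ has derivative $1+\sigma ^{\prime }|X|^{2}\geq 1$ and is nonpositive at $s=0$. By (\ref{length}), either the trajectory exists up to time $t$, or $f$ drops below $-1/t$ earlier. In both cases the function has a unique zero $\tau (x)\in [0,t]$. By the implicit function theorem $\tau $ is smooth, and $\tau =\sigma (f\circ F)$. Define
\begin{equation*}
\psi _{s}:=-\int_{0}^{s}f\circ \phi _{s^{\prime }}\,ds^{\prime },\qquad k(y):=-\int_{y}^{0}s\,\sigma ^{\prime }(s)\,ds,\qquad \Psi :=\psi _{\tau }+k(f\circ F).
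\end{equation*}
Both $\tau $ and $\Psi $ are $Y$-invariant. Note that $0\leq k\leq 1$, and $k=0$ on $[0,\infty )$. If $\tau (x)>0$, then $f>-1/t$ on the trajectory from $x$ to $F(x)$. Thus $\Psi \leq 2$, and (i) is clear.

Since $d(k(f\circ F))=(f\circ F)\,d\tau $, the terms involving $d\tau $ cancel in $d\Psi $, leaving
\begin{equation}
d\Psi =(d\psi _{s})|_{s=\tau }. \label{dpsi}
\end{equation}
As $X\psi _{s}=f\circ \phi _{s}-f$, this gives $X\Psi =f\circ F-f$.

For $V\in T_{x}M$ let $U:=d\phi _{s}(V)$, with $s=\tau (x)$ held fixed. Define one-forms by $\alpha (V):=\langle U,X\rangle $ and $\alpha ^{c}(V):=-\alpha (JV)=\langle U,Y\rangle $. Here and below, $X$ and $Y$ are evaluated at $F(x)$. We have $dF(V)=U-d\tau (V)X$, so differentiating $\tau =\sigma (f\circ F)$ yields
\begin{equation*}
d\tau =\lambda \alpha ,\qquad \lambda :=\frac{\sigma ^{\prime }}{1+\sigma ^{\prime }|X|^{2}}.
\end{equation*}
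By (\ref{contr}) and the holomorphicity of the flow, $\phi _{s}^{\ast }\omega =\omega +dd^{c}\psi _{s}$. By (\ref{dpsi}), $dd^{c}\Psi =(dd^{c}\psi _{s})|_{s=\tau }-d\tau \wedge \alpha ^{c}$. Therefore
\begin{equation*}
F^{\ast }\omega =(\phi _{s}^{\ast }\omega )|_{s=\tau }-\lambda \,\alpha \wedge \alpha ^{c}=\omega +dd^{c}\Psi .
\end{equation*}
The value of this form on $(V,JV)$ is $\langle PU,U\rangle $, where
\begin{equation*}
PU:=U-\lambda \langle U,X\rangle X-\lambda \langle U,Y\rangle Y.
\end{equation*}
The symmetric operator $P$ has its eigenvalues in $(0,1]$, because $0\leq \lambda |X|^{2}<1$. This proves (ii). Finally, $dF(V)-PU$ is a multiple of $Y$. So for a unit vector $V$,
\begin{equation*}
|d(\zeta \circ F)(V)|^{2}\leq |\nabla \zeta |^{2}|PU|^{2}\leq |\nabla \zeta |^{2}\langle PU,U\rangle \leq |\nabla \zeta |^{2}(m+\Delta \Psi ),
\end{equation*}
which is (iii).
\end{proof}

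We use the lemma to show that almost every trajectory ends at the minimum.

\begin{theorem}
\label{basin}Let $Z$ be a minimum component, and normalize $f|_{Z}=0$. Then $M\setminus W$ has measure zero. Moreover, $f\geq 0$, there is no other minimum component, and $\pi _{1}(Z)\to \pi _{1}(M)$ is surjective.

If $Z$ is compact, there are smooth functions $\zeta _{j}:M\to [0,1]$, vanishing near $M\setminus W$, which converge to $1$ almost everywhere and weakly in $W_{\mathrm{loc}}^{1,2}(M)$.
\end{theorem}

\begin{proof}
Let $F_{t}$ and $\Psi _{t}$ be given by Lemma \ref{stop}, and fix $x_{0}\in Z$. Then $F_{t}=\phi _{t}$ on $W$, $F_{t}^{-1}(W)=W$ and $\Psi _{t}(x_{0})=0$. We claim that for every compact $K\subset M$,
\begin{equation}
\int_{K}(m+\Delta \Psi _{t})\leq C_{K} \label{mass}
\end{equation}
with $C_{K}$ independent of $t$. The integrand is positive, so this is clear if $M$ is compact. Otherwise, let $G$ be the Dirichlet Green's function, with pole $x_{0}$, of a smooth bounded domain containing $K$ and $x_{0}$. Green's formula gives $\int G\,\Delta \Psi _{t}\leq \sup \Psi _{t}-\Psi _{t}(x_{0})\leq 2$. Since $G$ is integrable and has a positive lower bound on $K$, the claim follows.

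Take a smooth proper function $r\geq 0$ with $|\nabla r|\leq 1$. By averaging, we may assume it is $T$-invariant. Lemma \ref{stop}(iii), (\ref{mass}) and Fatou's lemma give
\begin{equation}
\int_{K\cap W}|\nabla (r\circ \Pi )|^{2}\leq C_{K}. \label{rpi}
\end{equation}
Let $\chi :\mathbb{R}\to [0,1]$ be smooth, with $\chi =1$ on $(-\infty ,1]$, $\chi =0$ on $[3,\infty )$ and $|\chi ^{\prime }|\leq 1$. Given $R>0$, choose a $T$-invariant $\zeta \in C_{c}^{\infty }(W)$ with $0\leq \zeta \leq 1$ and $\zeta =\chi (r/R)$ on $Z$. By Lemma \ref{stop}(iii) and (\ref{mass}), the functions $\zeta \circ F_{t}$ are bounded in $W_{\mathrm{loc}}^{1,2}(M)$. As $t\to \infty $ they converge pointwise to the function $w_{R}$ which equals $\chi (r\circ \Pi /R)$ on $W$ and zero elsewhere. Hence $w_{R}\in W_{\mathrm{loc}}^{1,2}(M)$.

The gradient of a Sobolev function vanishes almost everywhere on its zero set. So (\ref{rpi}) implies
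\begin{equation*}
\int_{K}|\nabla w_{R}|^{2}\leq C_{K}R^{-2}.
\end{equation*}
Letting $R\to \infty $, we find that the characteristic function of $W$ has zero weak gradient. Since $M$ is connected, $M\setminus W$ has measure zero. If $Z$ is compact, we fix $R$ so large that $\zeta =1$ on $Z$ and take $\zeta _{j}:=\zeta \circ F_{j}$.

Now $W$ is dense and $f\geq 0$ on $W$, so $f\geq 0$ on $M$. A second minimum component would attract a nonempty open set disjoint from $W$, which is impossible. This uniqueness applies equally to the lift of $f$ to the universal cover of $M$. Thus the preimage of $Z$ there is connected, which means that $\pi _{1}(Z)\to \pi _{1}(M)$ is surjective.
\end{proof}

We identify the Lie algebra $\mathfrak{t}$ of $T$ with a space of vector fields on $M$.

\begin{corollary}
\label{other}If $Z$ is nonresonant, then it is the minimum component of a function $h\in C^{\infty }(M)$ with $J\nabla h\in \mathfrak{t}$. In particular, $\pi _{1}(Z)\to \pi _{1}(M)$ is surjective.
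\end{corollary}

\begin{proof}
Let $w_{j}\in \mathfrak{t}^{\ast }$ be the weight of $T$ on the coordinate $z_{j}$ in (\ref{linear}). Then $w_{j}(Y)=a_{j}$, and $w_{j}=0$ when $a_{j}=0$. The weights lie in a lattice. If zero were a convex combination of the nonzero weights, it would therefore be a rational one, contrary to (\ref{nonres}). So there is $Y^{\prime }\in \mathfrak{t}$ on which all nonzero weights are positive, and $Z$ is a component of its zero set.

On the universal cover, the closed form $-i(Y^{\prime })\omega $ is the differential of a function $h$, and $J\nabla h$ is the lift of $Y^{\prime }$. Each component of the preimage of $Z$ is a minimum component of $h$. By Theorem \ref{basin}, $h$ attains its infimum. A deck transformation changes $h$ by a constant and preserves its infimum, so it preserves $h$. Hence $h$ descends to $M$, where we apply Theorem \ref{basin} again.
\end{proof}

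For the volume estimate we need a version with boundary of the invariance principle behind the Duistermaat-Heckman formula \cite{DH}.

\begin{lemma}
\label{inv}Let $D\subset M$ be a smooth compact domain and $\Omega $ a closed two-form on $D$ with $i(Y)\Omega =-dH$. Let $v\in C^{\infty }(D)$ satisfy $Yv=0$, and let $\chi \in C^{\infty }(\mathbb{R})$ vanish on $[c,\infty )$. If $H\geq c$ and $H+Xv\geq c$ on $\partial D$, then
\begin{equation*}
\int_{D}\chi (H+Xv)(\Omega +dd^{c}v)^{m}=\int_{D}\chi (H)\Omega ^{m}.
\end{equation*}
\end{lemma}

\begin{proof}
For $0\leq s\leq 1$ put $H_{s}:=H+sXv$ and $\Omega _{s}:=\Omega +s\,dd^{c}v$. Then $i(Y)\Omega _{s}=-dH_{s}$, and $\chi (H_{s})=0$ on $\partial D$. By Stokes' theorem,
\begin{equation*}
\frac{d}{ds}\int_{D}\chi (H_{s})\Omega _{s}^{m}=\int_{D}\chi ^{\prime }(H_{s})\left( (Xv)\Omega _{s}^{m}-m\,dH_{s}\wedge d^{c}v\wedge \Omega _{s}^{m-1}\right) .
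\end{equation*}
The form in parentheses is $i(Y)(d^{c}v\wedge \Omega _{s}^{m})$, which is zero for reasons of degree.
\end{proof}

\begin{theorem}
\label{volume}Let $Z$ be a compact minimum component, with $f|_{Z}=0$. Then there is a constant $C$ such that
\begin{equation}
\int_{W\cap \{f<c\}}(\omega +\Pi ^{\ast }\omega )^{m}\leq Cc^{m}\quad \text{for all }c\geq 1. \label{v1}
\end{equation}
If $Z$ is a point, then
\begin{equation}
\mathrm{Vol}\{f<c\}\leq \frac{(2\pi c)^{m}}{m!\,a_{1}\cdots a_{m}}\quad \text{for all }c>0. \label{v2}
\end{equation}
\end{theorem}

\begin{proof}
On $W\setminus Z$ we have $f>0$ and $X\neq 0$. Fix a $T$-invariant open set $O$ with $Z\subset O\Subset W$. For small $\varepsilon >0$, the set $D:=O\cap \{f\leq \varepsilon \}$ is a smooth compact domain with $f=\varepsilon $ on $\partial D$, and it shrinks to $Z$ as $\varepsilon \to 0$. Along $Z$, the forms $dd^{c}f$ and $\Pi ^{\ast }\omega $ are semipositive with complementary kernels. We may therefore fix $\varepsilon $ so that $dd^{c}f+\Pi ^{\ast }\omega >0$ on $D$.

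Choose a smooth convex function $\gamma $ vanishing on $(-\infty ,\varepsilon /2]$, with $A:=\gamma ^{\prime }(\varepsilon )\geq 1$ and $A|X|^{2}\geq 1$ on $\partial D$. Then $\eta :=dd^{c}\gamma (f)+A\,\Pi ^{\ast }\omega $ is semipositive on $D$. For $c>0$ set
\begin{equation*}
\Omega :=\omega +c\,\eta ,\qquad H:=f+c\,\gamma ^{\prime }(f)|X|^{2}.
\end{equation*}
Since $d\Pi (Y)=0$, we get $i(Y)\Omega =-dH$ from (\ref{contr}). Also, $H\geq c$ on $\partial D$.

Let $K\subset W\cap \{f<c\}$ be compact, and take $t$ so large that $K^{\prime }:=\phi _{t}(K)$ lies in $D\cap \{f<\varepsilon /2\}$. We apply Lemma \ref{stop} to the function $c-f$, for which the flow is reversed. This gives $F$ and $\Psi $ such that $F=\phi _{-t}$ near $K^{\prime }$ and, on all of $M$,
\begin{equation*}
F^{\ast }\omega =\omega +dd^{c}\Psi >0,\qquad X\Psi =f\circ F-f\geq 0.
\end{equation*}
Hence $\Omega +dd^{c}\Psi >0$ on $D$ and $H+X\Psi \geq c$ on $\partial D$. On $K^{\prime }$ we have
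\begin{equation*}
\Omega +dd^{c}\Psi =\phi _{-t}^{\ast }(\omega +cA\,\Pi ^{\ast }\omega ),\qquad H+X\Psi =f\circ \phi _{-t}.
\end{equation*}
Let $\chi :\mathbb{R}\to [0,1]$ be smooth, equal to $1$ on $f(K)$ and to $0$ on $[c,\infty )$. By Lemma \ref{inv},
\begin{equation}
\int_{K}(\omega +cA\,\Pi ^{\ast }\omega )^{m}\leq \int_{D}\chi (H+X\Psi )(\Omega +dd^{c}\Psi )^{m}=\int_{D}\chi (H)\Omega ^{m}. \label{v3}
\end{equation}
The right side is at most $\int_{D}(\omega +c\eta )^{m}$. As $K$ is arbitrary, (\ref{v1}) follows.

If $Z$ is a point, we take for $O$ a ball in the coordinates (\ref{linear}). There $\omega =dd^{c}\varphi $ with $\varphi $ invariant under $T$, and $X\varphi =f$ by (\ref{contr}). For $v:=\frac{L}{4}|z|^{2}-\varphi -c\gamma (f)$ we get
\begin{equation*}
\Omega +dd^{c}v=L\omega _{0},\qquad H+Xv=\frac{L}{2}\sum a_{j}|z_{j}|^{2},
\end{equation*}
where $\omega _{0}$ is the Euclidean form. Lemma \ref{inv} applies when the constant $L$ is large. After rescaling $z$, it bounds the right side of (\ref{v3}) by $m!$ times the Euclidean volume of the ellipsoid $\{\sum a_{j}|z_{j}|^{2}<2c\}$. Since $M\setminus W$ has measure zero, this proves (\ref{v2}).
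\end{proof}

Theorem \ref{structure} now follows from Theorems \ref{basin} and \ref{volume}, together with the identity $\int_{M}e^{-f}=\int_{0}^{\infty }e^{-c}\,\mathrm{Vol}\{f<c\}\,dc$.

\section{Harmonic maps}

Here we prove Theorems \ref{main}, \ref{critical} and \ref{compact}. We write $\dv_{f}:=\dv-i(X)$ and $\Delta _{f}:=\Delta -\nabla _{X}$, and $\Vert \cdot \Vert $ denotes the norm of $L^{2}(e^{-f}dv)$.

Conditions of the form (\ref{growth}) are familiar from the work of Karp \cite{Ka} and Sturm \cite{St}. Ours provides compactly supported Lipschitz functions $0\leq \chi _{j}\leq 1$ such that
\begin{equation}
\chi _{j}=1\text{ on }B(2^{j}),\qquad \int_{M}|\nabla \chi _{j}|^{2}|du|^{2}e^{-f}\to 0. \label{cut}
\end{equation}
Indeed, the numbers $b_{k}:=4^{k}/(1+E(2^{k+1}))$ have infinite sum. Choose $l$ with $s:=b_{j}+\dots +b_{l}\geq j$. For $j\leq k\leq l$, let $\chi _{j}$ decrease linearly by $b_{k}/s$ between the radii $2^{k}$ and $2^{k+1}$. The integral in (\ref{cut}) is then at most $1/s$.

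\begin{proof}[Proof of Theorems \ref{main} and \ref{compact}(a)]
Let $Z$ be a compact minimum component, and suppose that $u|_{Z}$ is null-homotopic. This is automatic when $Z$ is a point. By Theorem \ref{structure}, $u$ is trivial on $\pi _{1}(M)$, so it lifts to a map $\tilde{u}$ into the universal cover $\tilde{N}$. Let $\rho $ be the distance from a point of $\tilde{N}$. The function $\sqrt{1+\rho ^{2}}$ is smooth and $1$-Lipschitz. By Hessian comparison, its Hessian is at least $(1+\rho ^{2})^{-3/2}$ times the metric. Its composition $v$ with $\tilde{u}$ therefore satisfies $|\nabla v|\leq |du|$ and $\Delta _{f}v\geq v^{-3}|du|^{2}$. It follows that
\begin{align*}
\int_{M}\chi _{j}v^{-3}|du|^{2}e^{-f}&\leq -\int_{M}\langle \nabla \chi _{j},\nabla v\rangle e^{-f}\\
&\leq \left( \int_{M}e^{-f}\right) ^{1/2}\left( \int_{M}|\nabla \chi _{j}|^{2}|du|^{2}e^{-f}\right) ^{1/2}.
\end{align*}
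By Theorem \ref{structure} and (\ref{cut}), the right side tends to zero. Hence $du=0$.
\end{proof}

For other critical points the weighted volume may be infinite, and we need a Bochner formula. Let $e_{1},\dots ,e_{2m}$ be an orthonormal frame with $e_{m+\alpha }=Je_{\alpha }$. Put $\xi _{\alpha }:=du(e_{\alpha })-\sqrt{-1}\,du(Je_{\alpha })$ and
\begin{gather*}
S(A,B):=\nabla du(A,B)+\nabla du(JA,JB),\qquad V:=du(Y), \\
Q:=\sum_{\alpha ,\beta =1}^{m}\langle R^{N}(\xi _{\alpha },\xi _{\beta })\bar{\xi}_{\alpha },\bar{\xi}_{\beta }\rangle .
\end{gather*}
The map $u$ is pluriharmonic when $S=0$. If $N$ has nonpositive complex sectional curvature, then $Q\geq 0$. Since $\sum_{i}\nabla du(e_{i},Je_{i})=0$, the one-form $\mu (A):=\langle V,du(JA)\rangle $ satisfies
\begin{equation}
\dv_{f}\mu =\sum_{i}\langle \nabla _{e_{i}}V,du(Je_{i})\rangle -|V|^{2}. \label{mu}
\end{equation}

The next lemma is the version for Riemannian targets of \cite[Lemma 2.2]{MW}. The unweighted formula behind it is due to Siu \cite{S} and Sampson \cite{Sa}. In this lemma $f$ is allowed to be constant.

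\begin{lemma}
\label{bochner}Let $u$ be an $f$-harmonic map satisfying (\ref{growth}). If $Q\geq 0$, then $u$ is pluriharmonic and $du(X)=du(Y)=0$.
\end{lemma}

\begin{proof}
Write $u_{i}:=du(e_{i})$ and $u_{i}^{\prime }:=du(Je_{i})$. The Ricci identity and the K\"{a}hler identity $\frac12\sum R^{M}(e_{i},Je_{i})JB=\mathrm{Ric}(B)$ give
\begin{align*}
\sum_{i}(\nabla _{e_{i}}\nabla du)(e_{i},B)&=\nabla _{B}(\tr\nabla du)+\sum_{i}R^{N}(u_{i},du(B))u_{i}+du(\mathrm{Ric}(B)), \\
\sum_{i}(\nabla _{e_{i}}\nabla du)(Je_{i},JB)&=\frac12\sum_{i}R^{N}(u_{i},u_{i}^{\prime })du(JB)-du(\mathrm{Ric}(B)).
\end{align*}
The sum of these two expressions is $(\dv S)(B)$. Using $\tr\nabla du=du(X)$ and $\nabla _{JB}Y=-\nabla _{B}X$, we find
\begin{equation*}
\nabla _{B}(\tr\nabla du)-S(X,B)=du(\nabla _{B}X)-\nabla du(Y,JB)=-\nabla _{JB}V.
\end{equation*}
Also, expanding $Q$ and applying the first Bianchi identity shows that
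\begin{equation*}
Q=\sum_{i,j}\left( \langle R^{N}(u_{i},u_{j})u_{i},u_{j}\rangle +\frac12\langle R^{N}(u_{i},u_{i}^{\prime })u_{j}^{\prime },u_{j}\rangle \right) .
\end{equation*}
Consequently $\sum_{j}\langle (\dv_{f}S)(e_{j}),u_{j}\rangle =\sum_{j}\langle \nabla _{e_{j}}V,u_{j}^{\prime }\rangle +Q$. By (\ref{mu}), the one-form $\vartheta :=\sum_{j}\langle S(\cdot ,e_{j}),u_{j}\rangle -\mu $ then satisfies
\begin{equation*}
\dv_{f}\vartheta =\frac12|S|^{2}+|V|^{2}+Q,\qquad |\vartheta |\leq (|S|+|V|)|du|.
\end{equation*}
Integrating against $\chi _{j}^{2}e^{-f}$ and using the Cauchy-Schwarz inequality, we get
\begin{equation*}
\int_{M}\chi _{j}^{2}(|S|^{2}+|V|^{2})e^{-f}\leq C\int_{M}|\nabla \chi _{j}|^{2}|du|^{2}e^{-f}.
\end{equation*}
By (\ref{cut}), $S=0$ and $V=0$. Finally, $du(X)=\frac12\tr S=0$.
\end{proof}

The invariance under $Y$ in fact requires only a sign on the sectional curvature.

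\begin{lemma}
\label{jacobi}Suppose that $f$ has a critical point and $N$ has nonpositive sectional curvature. Then $du(Y)=0$ for every $f$-harmonic map $u$ satisfying (\ref{growth}). If the $a_{j}$ span a space of dimension at least $m-1$ over $\mathbb{Q}$, then also $Q\geq 0$.
\end{lemma}

\begin{proof}
Composing $u$ with the flow of $Y$ gives a family of $f$-harmonic maps. So $V$ solves the Jacobi equation $\Delta _{f}V+\sum R^{N}(V,u_{i})u_{i}=0$, and $\langle \Delta _{f}V,V\rangle \geq 0$. Let $\chi $ be a cut-off with $\chi =1$ on $B(R/2)$, $\chi =0$ outside $B(R)$ and $|\nabla \chi |\leq 2/R$. Integrating $\langle \Delta _{f}V,V\rangle \geq 0$ against $\chi ^{4}e^{-f}$ gives
\begin{equation*}
\Vert \chi ^{2}\nabla V\Vert \leq \frac{8}{R}\Vert \chi V\Vert .
\end{equation*}
Integrating (\ref{mu}) against $\chi ^{2}e^{-f}$ gives
\begin{equation*}
\Vert \chi V\Vert ^{2}\leq \left( \Vert \chi ^{2}\nabla V\Vert +\frac{4}{R}\Vert \chi V\Vert \right) E(R)^{1/2}\leq \frac{12}{R}\Vert \chi V\Vert \,E(R)^{1/2}.
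\end{equation*}
Hence $\Vert \chi ^{2}\nabla V\Vert \leq 96R^{-2}E(R)^{1/2}$. By (\ref{growth}), this tends to zero along a sequence $R\to \infty $. Thus $V$ is parallel. It vanishes at the critical point, so $V=0$ and $u$ is $T$-invariant.

By Kronecker's theorem, $\dim T$ is the dimension of the rational span of the $a_{j}$. As $T$ is abelian and acts effectively, its orbits have this dimension on a dense open set. They are isotropic, because for $Y_{1},Y_{2}\in \mathfrak{t}$ the function $\omega (Y_{1},Y_{2})$ is constant and vanishes at a fixed point. If $\dim T\geq m-1$, we can therefore choose the frame at any point of that set so that $Je_{1},\dots ,Je_{m-1}$ are tangent to the orbit. Then $\xi _{1},\dots ,\xi _{m-1}$ are real. Each term of $Q$ with $\alpha \neq \beta $ involves a real vector $A$ and a complex vector $B+\sqrt{-1}\,C$, and equals
\begin{equation*}
\langle R^{N}(A,B)A,B\rangle +\langle R^{N}(A,C)A,C\rangle \geq 0.
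\end{equation*}
By continuity, $Q\geq 0$ on $M$.
\end{proof}

\begin{lemma}
\label{factor}Let $Z$ be nonresonant. If $u$ is pluriharmonic and $du(Y)=0$, then $u(M)$ lies in the closure of $u(Z)$.
\end{lemma}

\begin{proof}
Take $h$ as in Corollary \ref{other} and put $Y^{\prime }:=J\nabla h$. Since $u$ is $T$-invariant, $du(Y^{\prime })=0$. As $S=0$ and $Y^{\prime }$ is real holomorphic,
\begin{equation*}
\nabla _{A}(du(JY^{\prime }))=\nabla du(JA,Y^{\prime })+du(\nabla _{JA}Y^{\prime })=\nabla _{JA}(du(Y^{\prime }))=0.
\end{equation*}
So $du(\nabla h)$ is parallel. It vanishes on $Z$, hence everywhere. By Theorem \ref{basin}, the trajectories of $-\nabla h$ converging to points of $Z$ fill a dense set, and $u$ is constant on each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Cases (b) and (c) follow at once from the last three lemmas. Taking $N=\mathbb{R}$ in Lemmas \ref{bochner} and \ref{factor}, we also see that
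\begin{equation}
\inf_{M}H=\inf_{Z}H \label{inf}
\end{equation}
for every $f$-harmonic function $H$ of finite weighted energy. We deduce (a) from (\ref{inf}) by means of the Royden decomposition, in the spirit of \cite{CTW, HLX}.

Let $\mathcal{D}$ be the Hilbert space of all $v\in W_{\mathrm{loc}}^{1,2}(M)$ with finite squared norm $\Vert \nabla v\Vert ^{2}+\int_{B(1)}v^{2}$. Let $\mathcal{D}_{0}$ be the closure of $C_{c}^{\infty }(M)$ in $\mathcal{D}$. Since $\mathcal{D}_{0}+\mathbb{R}$ is closed, the gradients of elements of $\mathcal{D}_{0}$ form a closed subspace of $L^{2}(e^{-f}dv)$. By orthogonal projection, each element of $\mathcal{D}$ is the sum of an $f$-harmonic function in $\mathcal{D}$ and an element of $\mathcal{D}_{0}$. Being weakly closed, $\mathcal{D}_{0}$ contains the $L_{\mathrm{loc}}^{2}$ limit of any sequence in $\mathcal{D}_{0}$ of bounded energy.

Suppose that $v_{j}\in C_{c}^{\infty }(M)$ converge to $v\in \mathcal{D}_{0}$. We use two standard facts. First, if $w\in \mathcal{D}$ and $0\leq w\leq v$, then $w\in \mathcal{D}_{0}$, because $w$ is the limit of $\min (w,v_{j}^{+})$. Second, if $v$ is $f$-subharmonic, then $v^{+}$ is constant, as one sees by testing against $v_{j}^{+}$.

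By Corollary \ref{other}, $u$ lifts to the universal cover of $N$. So we may assume that $N$ is a Cartan-Hadamard manifold and $u(Z)=\{p\}$. For $q\in N$, the function $d(u,q)$ is $f$-subharmonic and belongs to $\mathcal{D}$. Write
\begin{equation*}
d(u,q)=H_{q}-v_{q},\qquad \Delta _{f}H_{q}=0,\qquad v_{q}\in \mathcal{D}_{0}.
\end{equation*}
By the second fact, either $v_{q}\geq 0$, or $v_{q}$ is a constant, which we absorb into $H_{q}$. Thus we may assume $v_{q}\geq 0$. Then $H_{q}\geq d(p,q)$ on $Z$, and by (\ref{inf}) the same holds on $M$. Hence
\begin{equation*}
v_{q}\geq d(p,q)-d(u,q).
\end{equation*}

Let $\beta \geq 0$ be a Lipschitz function with compact support in $N\setminus \{p\}$. Cover its support by finitely many balls with centers $q_{i}\neq p$ and radii $d(p,q_{i})/2$. Then $\beta \circ u\leq C\sum v_{q_{i}}$, so $\beta \circ u\in \mathcal{D}_{0}$ by the first fact. In particular,
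\begin{equation*}
\left( \min \{d(u,p)-1/j,\ j-d(u,p)\}\right) ^{+}\in \mathcal{D}_{0}
\end{equation*}
for all $j\geq 1$. These functions have bounded energy and converge locally uniformly to $d(u,p)$. Therefore $d(u,p)\in \mathcal{D}_{0}$. By the second fact it is constant, and so $u\equiv p$.
\end{proof}

For the remaining statement we quote two results. By Bethuel and Chiron \cite{BC}, a $W^{1,2}$ map from a ball into a compact manifold has a $W^{1,2}$ lift to the universal cover. By Hildebrandt, Kaul and Widman \cite{HKW}, a bounded $W^{1,2}$ weakly harmonic map into a Cartan-Hadamard manifold is smooth.

\begin{proof}[Proof of Theorem \ref{compact}(b)]
If $u$ is $f$-harmonic and satisfies (\ref{growth}), then by Lemma \ref{bochner} it is pluriharmonic and $u=u\circ \Pi $ on $W$. So $u|_{Z}$ is harmonic, and it determines $u$ because $W$ is dense.

Conversely, let $v:Z\to N$ be harmonic. Lemma \ref{bochner}, applied on $Z$ with constant weight, shows that $v$ is pluriharmonic. Then $u:=v\circ \Pi $ is pluriharmonic on $W$ and $du(X)=0$. Hence $u$ is both harmonic and $f$-harmonic on $W$. Since $|d\Pi |^{2}\omega ^{m}\leq 2(\omega +\Pi ^{\ast }\omega )^{m}$, estimate (\ref{v1}) implies
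\begin{equation*}
\int_{W}|du|^{2}e^{-f}\leq C\int_{W}|d\Pi |^{2}e^{-f}<\infty .
\end{equation*}
It remains to extend $u$ smoothly to $M$.

Embed $Z$ in a Euclidean space and take $\zeta _{j}$ from Theorem \ref{basin}. The maps $\zeta _{j}\Pi $ are bounded in $W_{\mathrm{loc}}^{1,2}(M)$, so $\Pi \in W_{\mathrm{loc}}^{1,2}(M,Z)$. On a small coordinate ball $B\subset M$, choose a $W^{1,2}$ lift of $\Pi $ to $\tilde{Z}$. This lift is smooth on $B\cap W$, since a Sobolev map cannot jump between the sheets over a small ball of $Z$. Composing with a lift of $v$, which is Lipschitz, we get a lift $\tilde{u}\in W^{1,2}(B,\tilde{N})$ of $u$ that is harmonic on $B\cap W$.

For $p\in \tilde{N}$, the function $d(\tilde{u},p)\in W^{1,2}(B)$ is subharmonic on $B\cap W$. We test against $\zeta _{j}\varphi $, where $0\leq \varphi \in C_{c}^{\infty }(B)$, and let $j\to \infty $. This shows that $d(\tilde{u},p)$ is weakly subharmonic on $B$, hence locally bounded. In normal coordinates at $p$, the same test functions now show that $\tilde{u}$ is weakly harmonic on $B$. So $\tilde{u}$ is smooth. Since $W$ is dense, these local extensions of $u$ agree and define an $f$-harmonic map on $M$.
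\end{proof}

\section{Examples}

We finish by showing that (\ref{growth}) and (\ref{nonres}) cannot be weakened. Let $\Sigma $ be the plane with the complete metric $dr^{2}+\varrho (r)^{2}d\theta ^{2}$, where $\varrho $ is smooth and positive for $r>0$, $\varrho =r$ near $0$, and $\int_{0}^{\infty }\varrho <\infty $. Then $\Sigma $ has finite area, and $z=\exp (\int_{1}^{r}ds/\varrho +\sqrt{-1}\,\theta )$ identifies it with $\mathbb{C}$. The function $h:=\int_{0}^{r}\varrho $ is bounded, and its gradient $\varrho \,\partial _{r}$ generates the dilations $z\mapsto e^{t}z$.

\begin{proposition}
\label{ex1}Let $m\geq 2$, and let $\mathcal{E}$ be a positive nondecreasing function on $[1,\infty )$ with $\int_{1}^{\infty }R\,dR/\mathcal{E}(R)<\infty $. Then there are $(M,g)$ and $f$ as in Theorem \ref{main}, and a nonconstant $f$-harmonic function with $E(R)\leq \mathcal{E}(R)$ for all $R\geq 1$.
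\end{proposition}

\begin{proof}
The function $\varrho _{0}(r):=\int_{r/2}^{\infty }ds/\mathcal{E}(s)$ is decreasing and integrable on $[2,\infty )$, and $\varrho _{0}(R)\geq R/(2\mathcal{E}(R))$. Hence $\int_{2}^{R}dr/\varrho _{0}\leq 2\mathcal{E}(R)$. Choose $\varrho $ with $\varrho _{0}\leq \varrho \leq 2\varrho _{0}$ on $[2,\infty )$. Let $M:=\Sigma ^{m}$ and $f:=\sum h(r_{j})$, which has an isolated minimum at the origin.

A radial function $v$ on $\Sigma $ with $v^{\prime }=(e^{h}-1)/\varrho $ is smooth and solves $\Delta _{h}v=1$. So $u:=v(r_{1})-v(r_{2})$ is $f$-harmonic. For balls about the origin and $R\geq 1$,
\begin{equation*}
E(R)\leq C\int_{0}^{R}\frac{(e^{h}-1)^{2}}{\varrho }\,dr\leq C^{\prime }\mathcal{E}(R).
\end{equation*}
A small multiple of $u$ has the required growth.
\end{proof}

\begin{proposition}
\label{ex2}Suppose that the real numbers $a_{1},\dots ,a_{m}$ violate (\ref{nonres}). Then there is a complete K\"{a}hler manifold $M$ and a function $f$ with real holomorphic gradient, whose critical set $Z$ is connected and has these eigenvalues, such that some nonconstant $f$-harmonic map $M\to \mathbb{C}$ of finite weighted energy vanishes on $Z$.
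\end{proposition}

\begin{proof}
Take a relation $\sum n_{j}a_{j}=0$ violating (\ref{nonres}), with $n_{j}=0$ whenever $a_{j}=0$. Put $u:=z_{1}^{n_{1}}\cdots z_{m}^{n_{m}}$ on $\Sigma ^{m}$. Let $\omega _{j}$ be the K\"{a}hler form of the $j$-th factor and $\omega _{P}$ the Poincar\'{e} form of the unit disk. Define
\begin{equation*}
M:=\{|u|<1\},\qquad \omega :=\sum \omega _{j}+u^{\ast }\omega _{P},\qquad f:=\sum a_{j}h(r_{j}).
\end{equation*}
The manifold $M$ is connected. It is complete, because the graph of $u$ is closed in the product of $\Sigma ^{m}$ and the Poincar\'{e} disk.

Let $X$ generate the flow $z_{j}\mapsto e^{a_{j}t}z_{j}$. Since $Xu=0$, we have $i(X)\omega =d^{c}f$, that is, $X=\nabla f$. So the critical set is $Z=\{z_{j}=0\text{ whenever }a_{j}\neq 0\}$, the eigenvalues along it are the $a_{j}$, and $u|_{Z}=0$. As $u$ is holomorphic and $Xu=0$, it is $f$-harmonic.

Because $f$ is bounded, the weighted energy of $u$ is at most a constant times
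\begin{equation*}
\int_{M}\sqrt{-1}\,du\wedge d\bar{u}\wedge \omega ^{m-1}=(m-1)!\sum_{j}\int_{M}\sqrt{-1}\,du\wedge d\bar{u}\wedge \bigwedge_{k\neq j}\omega _{k}.
\end{equation*}
With the other variables fixed, $z_{j}\mapsto u$ is either constant or of degree $n_{j}$. So in the $j$-th term the integral in $z_{j}$ is at most $2\pi n_{j}$. Since $\Sigma $ has finite area, the sum is finite.
\end{proof}

\begin{thebibliography}{MW2}

\bibitem[BC]{BC} F. Bethuel and D. Chiron, Some questions related to the lifting problem in Sobolev spaces, Contemp. Math. 446 (2007), 125-152.

\bibitem[CTW]{CTW} S.Y. Cheng, L.F. Tam and T.Y.H. Wan, Harmonic maps with finite total energy, Proc. Amer. Math. Soc. 124 (1996), 275-284.

\bibitem[DH]{DH} J.J. Duistermaat and G.J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, Invent. Math. 69 (1982), 259-268.

\bibitem[F]{F} T. Frankel, Fixed points and torsion on K\"{a}hler manifolds, Ann. of Math. 70 (1959), 1-8.

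\bibitem[GS]{GS} L. Godinho and M.E. Sousa-Dias, The fundamental group of $S^{1}$-manifolds, arXiv:math/0505420.

\bibitem[HKW]{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, An existence theorem for harmonic mappings of Riemannian manifolds, Acta Math. 138 (1977), 1-16.

\bibitem[HLX]{HLX} B. Hua, S. Liu and C. Xia, Liouville theorems for $f$-harmonic maps into Hadamard spaces, Pacific J. Math. 290 (2017), 381-402.

\bibitem[Ka]{Ka} L. Karp, Subharmonic functions on real and complex manifolds, Math. Z. 179 (1982), 535-554.

\bibitem[Ki]{Ki} C.O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. 49 (1978), 137-148.

\bibitem[L]{L} H. Li, The fundamental group of $G$-manifolds, arXiv:0909.3179.

\bibitem[Lu]{Lu} Y. Luo, $L^{p}$ Liouville type theorems for harmonic functions on gradient Ricci solitons, arXiv:2311.03759.

\bibitem[MW]{MW} O. Munteanu and J. Wang, K\"{a}hler manifolds with real holomorphic vector fields, arXiv:1501.00940.

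\bibitem[MW2]{MW2} O. Munteanu and J. Wang, Topology of K\"{a}hler Ricci solitons, J. Differential Geom. 100 (2015), 109-128.

\bibitem[PW]{PW} E. Prato and S. Wu, Duistermaat-Heckman measures in a non-compact setting, Compositio Math. 94 (1994), 113-128.

\bibitem[RV]{RV} M. Rimoldi and G. Veronelli, Topology of steady and expanding gradient Ricci solitons via $f$-harmonic maps, Diff. Geom. Appl. 31 (2013), 623-638.

\bibitem[Sa]{Sa} J.H. Sampson, Applications of harmonic maps to K\"{a}hler geometry, Contemp. Math. 49 (1986), 125-134.

\bibitem[S]{S} Y.T. Siu, The complex-analyticity of harmonic maps and the strong rigidity of compact K\"{a}hler manifolds, Ann. of Math. 112 (1980), 73-111.

\bibitem[St]{St} K.-T. Sturm, Analysis on local Dirichlet spaces I, J. Reine Angew. Math. 456 (1994), 173-196.

\bibitem[Z]{Z} G. Zhao, $L^{p}$ Liouville theorems for pluriharmonic functions on gradient K\"{a}hler-Ricci solitons, arXiv:2607.28057.

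\end{thebibliography}
\end{document}
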